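\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\FH}{Fr\'echet--Hoeffding}
\newcommand{\all}{\mathrm{all}}
\newcommand{\fh}{\mathrm{FH}}

\title{Dependence uncertainty in high dimensions:\\ information, hedging, and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much additional information is needed to remove dependence uncertainty. Suppose that the marginals of $d$ assets are known and that digital options are quoted at a fixed set of points with bid--ask spread $\delta$. Let $N$ be the smallest number of points for which the best possible bounds on the joint distribution function are always at most $\eps$ apart. We show, uniformly in $d$, $\eps$ and $\delta$, that
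\[
\log N\asymp k\log\frac{k^2}{d\eps},\qquad
k=\min\Big\{d,\ \max\Big\{\sqrt{d\log(1/\eps)},\ \frac{d\log(1/\eps)}{\log(1/\delta)}\Big\}\Big\},
\]
and we find the corresponding rate for arbitrary payoffs with exact prices. In particular, $\exp(O(\sqrt d))$ exact digital prices determine every $d$-dimensional distribution function to any fixed accuracy, whereas $\exp(o(\sqrt d))$ options of any kind may leave almost all of $[0,1]$ undecided. The improved \FH{} bounds, and all superhedges without short sales, need $\exp(\Theta(d\log d))$ prices. The proofs rest on an explicit multiscale hedge and on pairs of copulas which the quotes cannot tell apart.

\medskip
\noindent\emph{Keywords:} Dependence uncertainty, Fr\'echet classes, improved \FH{} bounds, superhedging, bid--ask spreads, curse of dimensionality.

\noindent\emph{AMS classification:} 60E15, 62H05, 41A46, 91G20.
\end{abstract}

\section{Introduction}

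When nothing but the marginals of a random vector is known, all that can be said about a value of its copula $C$ is contained in the \FH{} inequalities
\begin{equation}\label{eq:FH}
\Big(\sum_{j=1}^d u_j-d+1\Big)^+\le C(u)\le\min_{j}u_j,\qquad u\in[0,1]^d.
\end{equation}
They underlie many model-free bounds for multi-asset options and for risk measures. In high dimensions they say very little: at $u=(1-\frac1d,\dots,1-\frac1d)$ they allow every value between $0$ and $1-\frac1d$.

The usual remedy is to add information. If $C$ is known on a set $S\subset[0,1]^d$, for instance from the prices of digital options, then $\underline C^S\le C\le\overline C^S$, where
\begin{equation}\label{eq:iFH}
\begin{split}
\underline C^S(u)&=\Big(\sum_j u_j-d+1\Big)^+\vee\max_{s\in S}\Big\{C(s)-\sum_j(s_j-u_j)^+\Big\},\\
\overline C^S(u)&=\min_j u_j\wedge\min_{s\in S}\Big\{C(s)+\sum_j(u_j-s_j)^+\Big\}.
\end{split}
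\end{equation}
These are the improved \FH{} bounds of Tankov \cite{Tankov} and Lux and Papapantoleon \cite{LP}. Bartl, Kupper, Lux and Papapantoleon \cite{BKLP} identified the \emph{best possible} upper bound as a superhedging price. Their duality allows bid and ask quotes on $S$, and a second version of it treats uncertain marginals and hedges without short sales. An example of Eckstein in the same paper shows that \eqref{eq:iFH} need not be best possible. The narrowing of the best possible bounds as quotes are added has since been studied numerically, see \emph{e.g.} Neufeld, Papapantoleon and Xiang \cite{NPX} and Dragazi, Liu and Papapantoleon \cite{DLP}.

This leaves open a basic question about the whole approach: \emph{how many quotes does it take to make the bounds narrow?} A grid with $(d/\eps)^d$ points gives accuracy $\eps$. One might expect that not much can be saved, since monotone functions suffer from the curse of dimensionality \cite{HNW}. The related results for distribution functions that we know of address other questions. Kokol Bukov\v sek, Stopar and Trutschnig \cite{KST} find the largest deviation from independence when all $(d-1)$-dimensional marginals are uniform, and Castiglioni, Lunghi and Marchesi \cite{CLM} estimate a distribution function in fixed dimension from one-bit observations.

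For Boolean variables, on the other hand, there is a well-developed theory. The probability of a union of $d$ events is determined up to $\eps$ by the intersections of about $\sqrt{d\log(1/\eps)}$ of them, see Linial and Nisan \cite{LN}, Kahn, Linial and Samorodnitsky \cite{KLS} and Buhrman, Cleve, de Wolf and Zalka \cite{BCWZ}. The set disjointness matrix has approximate rank $\exp(\Theta(\sqrt d))$ by Razborov \cite{Razborov} and Aaronson and Ambainis \cite{AA}. The trade-off between the degree and the coefficients of approximating polynomials is studied in \cite{BMTW,HV}. The square root, and the number $k$ in the abstract, have their origin in this theory. It does not account for continuous strikes or prescribed marginals, however. Applying it on a grid costs a factor $\log(d/\eps)$ in the exponent, and the difficulty is to decide how much of this factor is real.

We answer the question up to absolute constants in the exponent. Our results are as follows.
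\begin{itemize}
\item We find the number of digital options needed as a joint function of the dimension, the accuracy and the bid--ask spread $\delta$ (Theorem \ref{thm:main}). For fixed accuracy its logarithm has order
\[
\begin{array}{c|c|c|c|c}
\text{spread} & \delta\le e^{-\sqrt d} & \delta=e^{-d^\gamma},\ 0<\gamma<\frac12 & \delta=d^{-\gamma},\ \gamma>0 & \delta>0\text{ fixed}\\ \hline
\log N & \sqrt d & d^{1-\gamma}\log d & d & d\log d
\end{array}
\]
With exact prices no factor $\log d$ remains, because the known marginals allow almost all strikes to be rounded coarsely.

\item We find the corresponding number when arbitrary payoffs may be quoted (Theorem \ref{thm:all}). This gives a threshold at $\log N\asymp\sqrt d$. Above it, digital options remove dependence uncertainty. Below it, no family of options of any kind keeps the worst-case width away from $1$ (Corollary \ref{cor:threshold}).

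\item We show that the bounds \eqref{eq:iFH}, and all superhedges without short sales, need $\exp(\Theta(d\log(d/\eps)))$ quotes, like the full grid (Theorem \ref{thm:FH}). Hence there are data for which the best possible bounds almost coincide while the bounds \eqref{eq:iFH} are almost $0$ and $1$.
\end{itemize}

Section \ref{sec:results} contains the precise statements. Section \ref{sec:hedge} constructs the hedge which yields the upper estimates, and Section \ref{sec:sharp} proves the matching lower estimates. Section \ref{sec:FH} deals with \eqref{eq:iFH} and with short-selling constraints. Appendix \ref{app} supplies the signed measures used in Section \ref{sec:sharp}.

\section{The number of quotes that removes dependence uncertainty}\label{sec:results}

In this section we define the quantities of interest and state the main results. Continuous marginals can be transformed into uniform ones, so we work on $[0,1]^d$ with $d\ge2$. We identify a copula $C$ with the probability measure $\mu$ for which $C(u)=\mu([0,u])$. The \emph{digital option with strike $s$} has payoff $1_{[0,s]}$ and price $C(s)$. A finite measure on $[0,1]^d$ is called \emph{dominated} if each of its one-dimensional marginals is at most Lebesgue measure. This is the $0$-th order marginal uncertainty of \cite{BKLP}.

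Logarithms are natural unless a base is shown. We write $X\lesssim Y$ if $X\le cY$ with an absolute constant $c$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Throughout, $\eps_0>0$ is a sufficiently small absolute constant.

\begin{definition}
For a finite set $S\subset[0,1]^d$ and $\delta\ge0$, the \emph{residual uncertainty} is
\[
\Gamma(S,\delta):=\sup\big\{\|C-C'\|_\infty: C,C'\text{ copulas with }|C(s)-C'(s)|\le\delta\text{ for all }s\in S\big\}.
\]
We let $N(d,\eps,\delta)$ be the smallest cardinality of a set $S$ with $\Gamma(S,\delta)\le\eps$.
\end{definition}

To interpret this, take bid and ask quotes $\underline\pi_s\le\overline\pi_s\le\underline\pi_s+\delta$ and form the Fr\'echet class of all copulas with $\underline\pi_s\le C(s)\le\overline\pi_s$ for $s\in S$. Then $\Gamma(S,\delta)$ is the largest distance between the best possible upper and lower bounds for $C(u)$, over all $u$ and all quotes for which the class is not empty. Put
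\begin{equation}\label{eq:k}
\ell:=\log\frac1\eps,\qquad b:=\log\frac1\delta,\qquad
k_0:=\min\{d,\sqrt{d\ell}\},\qquad k:=\min\Big\{d,\max\Big\{\sqrt{d\ell},\frac{d\ell}{b}\Big\}\Big\},
\end{equation}
where $b=\infty$ if $\delta=0$.

\begin{theorem}\label{thm:main}
For all $d\ge2$, $0<\eps\le\eps_0$ and $0\le\delta\le\eps/2$,
\[
\log N(d,\eps,\delta)\asymp k\log\frac{k^2}{d\eps}.
\]
In particular, $\log N(d,\eps,0)\asymp k_0\,\ell$.
\end{theorem}

One may hope to do better with baskets, spreads or specially designed contracts. Let $N^{\all}(d,\eps)$ be the smallest number of bounded measurable payoffs $f_1,\dots,f_N$ on $[0,1]^d$ such that any two copulas giving the same price $\int f_i\,\ud\mu$ to every $f_i$ satisfy $\|C-C'\|_\infty\le\eps$. Clearly $N^{\all}(d,\eps)\le N(d,\eps,\delta)$.

\begin{theorem}\label{thm:all}
For all $d\ge2$ and $0<\eps\le\eps_0$,
\[
\log N^{\all}(d,\eps)\asymp\ell+k_0\log\ell.
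\]
\end{theorem}

Next we measure the performance of \eqref{eq:iFH}, and of hedging without short sales, by
\[
\Gamma^{\fh}(S):=\sup_{C,u}\big\{\overline C^S(u)-\underline C^S(u)\big\},\qquad
\Gamma^+(S):=\sup_{C,u}\sup_\nu\big\{\nu([0,u])-C(u)\big\}.
\]
Here $C$ runs over all copulas, and $\nu$ over the dominated measures with $\nu([0,s])\le C(s)$ for $s\in S$. These measures form the class $\mathcal F^{S,\pi}_{\preceq_0}$ of \cite{BKLP}, with $\pi=C|_S$. By the relaxed duality proved there, $\sup_\nu\nu([0,u])$ is the cost of the cheapest superhedge of $1_{[0,u]}$ made of nonnegative single-asset payoffs and long positions in the quoted options. Since $\nu([0,u])\le\nu([0,s])+\sum_j(u_j-s_j)^+$ and $\nu([0,u])\le\min_ju_j$, we have
\begin{equation}\label{eq:plusFH}
\Gamma^+(S)\le\Gamma^{\fh}(S).
\end{equation}
Let $N^{\fh}(d,\eps)$ and $N^+(d,\eps)$ be the smallest cardinalities of $S$ for which these two quantities are at most $\eps$.

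\begin{theorem}\label{thm:FH}
For all $d\ge2$ and $0<\eps\le\eps_0$,
\[
\log N^{\fh}(d,\eps)\asymp\log N^+(d,\eps)\asymp d\log\frac d\eps.
\]
\end{theorem}

The same constructions describe what happens when there are too few quotes.

\begin{corollary}\label{cor:threshold}
Let $(N_d)$ be a sequence of positive integers and let $d\to\infty$.
\begin{enumerate}
\item[(i)] If $\log N_d/\sqrt d\to\infty$, there are sets $S_d$ with $|S_d|\le N_d$ and $\Gamma(S_d,0)\to0$.
\item[(ii)] If $\log N_d/\sqrt d\to0$, then for every choice of $N_d$ bounded measurable payoffs there are copulas $C_d,C_d'$ which give them the same prices and satisfy $\|C_d-C_d'\|_\infty\to1$.
\item[(iii)] If $\log N_d/(d\log d)\to0$, then $\Gamma^+(S_d)\to1$ and $\Gamma^{\fh}(S_d)\to1$ for all sets with $|S_d|\le N_d$.
\end{enumerate}
\end{corollary}

\begin{remark}
The upper estimates come from pathwise inequalities. They therefore hold under marginal uncertainty as well, that is, with dominated measures in place of copulas. They also apply to every payoff $\int1_{[0,u]}\,\varpi(\ud u)$, such as a put on the maximum, whose price is then determined up to $\eps$ times the total variation of $\varpi$.
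\end{remark}

\begin{remark}
The quoted contracts are fixed before their prices are seen, and we take the worst case over the prices. The lower estimates do not cover strikes chosen in response to earlier quotes. We have not tried to optimize the constants.
\end{remark}

\section{An explicit hedge for $f=1_{[0,u]}$}\label{sec:hedge}

This section proves the upper estimates in Theorems \ref{thm:main} and \ref{thm:all}. We replicate $1_{[0,u]}$ up to an error which is covered by cheap single-asset options. Write $f\approx_\eta g$ if there are measurable functions $h_1,\dots,h_d\ge0$ with
\[
|f(x)-g(x)|\le\sum_{j=1}^dh_j(x_j)\quad\text{for all }x\in(0,1]^d,
\qquad\sum_{j=1}^d\int_0^1h_j(t)\,\ud t\le\eta.
\]
In that case $|\int(f-g)\,\ud\mu|\le\eta$ for every dominated measure $\mu$.

\begin{theorem}\label{thm:hedge}
There is an absolute constant $c_1\ge1$ with the following properties.
\begin{enumerate}
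\item[(a)] Let $m,r$ be positive integers with $mr\le d$. There is a set $S$ with
\[
\log|S|\le c_1\sqrt{dmr}\,(r+\log m)
\]
such that every $u\in[0,1]^d$ admits positions $(a_s)_{s\in S}$ with
\[
1_{[0,u]}\approx_{5e^{-r}}\sum_{s\in S}a_s1_{[0,s]},\qquad\sum_{s\in S}|a_s|\le\exp\big(c_1\sqrt{dr/m}\big).
\]
\item[(b)] Let $r$ be a positive integer. There are $R$ bounded measurable payoffs, where
\[
\log R\le c_1\big(r+\min\{d,\sqrt{dr}\}\log(2r)\big),
\]
such that every $u$ admits a linear combination $g$ of them with $1_{[0,u]}\approx_{5e^{-r}}g$.
\end{enumerate}
\end{theorem}

Let us explain the idea for $m=1$. If $q$ is the fraction of assets above their strike, we have to distinguish $q=0$ from $q\ge1/d$. The logistic map $q\mapsto4q(1-q)$ preserves $[0,1]$ and multiplies small values by almost $4$. About $\log_4d$ iterations therefore do the job, and they form a polynomial of degree $\sqrt d$. Expanding it gives digital options on $\sqrt d$ assets, but each strike has to be specified to precision $1/d$, which costs a factor $\log d$.

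Now the early iterations are responsible for most of the degree, and they tolerate large errors in $q$. So we feed them with coarsely rounded strikes and refine the strikes as the iteration proceeds. The known marginals control the effect of the rounding. Rounding \emph{downwards} keeps the iteration in $[0,1]$ even in those scenarios where this effect is large.

\begin{remark}
The recursion in the next lemma is a polynomial form of nested amplitude amplification, see Aaronson and Ambainis \cite{AA} and Ambainis \cite{Ambainis}. Placing exact zeros at the first few integers in order to reduce the error goes back to \cite{KLS,BCWZ}. Approximations by conjunctions with small coefficients appear in Sherstov \cite{SherstovAlg}. The sampling in Step 3 below is Maurey's empirical method, and the dyadic factorization in Step 4 is classical, \emph{cf.} \cite{MNT}.
\end{remark}

For a polynomial in variables $q_\tau$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients when it is expanded in the variables $t_\tau=1-q_\tau$. This norm is submultiplicative and $\|q_\tau\|=2$.

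\begin{lemma}\label{lem:logistic}
For $L\ge0$ define polynomials by
\[
g_0=1,\qquad g_l=4g_{l-1}(1-g_{l-1}q_l)\quad(1\le l\le L),\qquad Q_L(q_1,\dots,q_L,q)=1-g_Lq.
\]
Then $Q_L$ has degree $1$ in $q$ and degree $2^{L-l}$ in $q_l$, and $\|Q_L\|\le12^{2^L}$. If $1\ge q_1\ge\dots\ge q_L\ge q\ge0$, then $0\le Q_L\le1$. If in addition
\[
\frac14\le4^Lq\le1\qquad\text{and}\qquad\sum_{l=1}^L4^{l-1}(q_l-q)\le\frac16,
\]
then $Q_L\le7/8$.
\end{lemma}

\begin{proof}
The polynomial $g_l$ has degree one in $q_l$, and each later step doubles this degree. From $\|g_l\|\le4\|g_{l-1}\|(1+2\|g_{l-1}\|)$ we get $\|g_l\|\le12^{2^l-1}$, which gives the bound on $\|Q_L\|$.

Put $q_0=1$ and suppose that $0\le g_{l-1}\le4^{l-1}$ and $g_{l-1}q_{l-1}\le1$. Then $y=g_{l-1}q_l$ lies in $[0,1]$, because $q_l\le q_{l-1}$. Hence $0\le g_l\le4^l$ and $g_lq_l=4y(1-y)\le1$. By induction, $0\le g_Lq\le1$. Under the additional assumptions,
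\[
4^{-L}g_L=\prod_{l=1}^L(1-g_{l-1}q_l)\ge1-\sum_{l=1}^L4^{l-1}q_l\ge1-\frac13-\frac16=\frac12,
\]
so that $g_Lq\ge1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hedge}]
Let $mr\le d$, put $n:=d/m\ge r$, and let $A\ge1$ be the integer with
\[
4^{A-1}\le2n/r<4^A.
\]
Thus $r2^A\asymp\sqrt{nr}$. For a strike vector $v$ and a scenario $x$ write
\[
W_v(x):=\#\{j:x_j>v_j\},\qquad q_v(x):=1-\big(1-W_v(x)/d\big)^m.
\]
If $W_v(x)=i$, then $q_v(x)$ equals $y_i:=1-(1-i/d)^m$. For $1\le i\le r$ we have $y_i\ge1-e^{-i/n}\ge i/(2n)$.

\emph{Step 1: the polynomial.}
We use one variable $q_0$ and variables $q_{a,l}$ for $1\le a\le A$ and $1\le l\le A-a$. There are at most $A^2$ variables, and we index them by $\tau$. Define
\[
P:=\prod_{i=1}^r\Big(1-\frac{q_0}{y_i}\Big)\cdot\prod_{a=1}^AQ_{A-a}(q_{a,1},\dots,q_{a,A-a},q_0)^{32ra}.
\]
By Lemma \ref{lem:logistic}, the degrees $p_\tau$ of $P$ in the individual variables satisfy
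\[
p_0\le33rA^2,\qquad p_{a,l}\le32\,ra\,2^{A-a-l}.
\]
Since $1+2/y_i\le5n/i$, we also get
\begin{equation}\label{eq:norm}
\log\|P\|\le r\log\frac{5en}r+\sum_{a=1}^A32\,ra\,2^{A-a}\log12\lesssim r2^A\lesssim\sqrt{nr}.
\end{equation}

To each variable we attach a grid $G_\tau=\{0,1/M_\tau,\dots,1\}$. Let $M_0$ be the smallest power of two which is at least $de^r$. Let $M_{a,l}:=8^lM_a$, where $M_a$ is the smallest power of two which is at least $2me^{4ra}$. As $d\le mr4^A$, we have
\[
\log(2M_0)\lesssim A(r+\log m),\qquad\log(2M_{a,l})\lesssim al\,(r+\log m).
\]
Using $A^3\lesssim2^A$ and the convergence of $\sum_{a,l}a^2l\,2^{-a-l}$, we obtain
\begin{equation}\label{eq:bits}
\sum_\tau p_\tau\log(2M_\tau)\lesssim\sqrt{nr}\,(r+\log m).
\end{equation}
For $m=1$ the same computation gives
\begin{equation}\label{eq:levels}
\sum_\tau p_\tau\log(1+\log_2M_\tau)\lesssim\sqrt{dr}\,\log(2r).
\end{equation}

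\emph{Step 2: the replication error.}
Fix $u$. Let $v=v^0$ be $u$ rounded down coordinatewise to $G_0$, and let $v^{a,l}$ be $v$ rounded down to $G_{a,l}$. Denote by $P_u(x)$ the value of $P$ at $q_\tau=q_{v^\tau}(x)$. We claim that
\begin{equation}\label{eq:Pu}
1_{[0,u]}\approx_{4e^{-r}}P_u.
\end{equation}
For fixed $a$ the grids are nested, so $v^{a,1}\le v^{a,2}\le\dots\le v$ and $1\ge q_{a,1}\ge q_{a,2}\ge\dots\ge q_0$. Hence every factor $Q_{A-a}$ lies in $[0,1]$, for every $x$. The function
\[
H_a:=\frac{6m}d\sum_{l=1}^{A-a}4^{l-1}(W_{v^{a,l}}-W_v)
\]
is a sum of nonnegative functions of one coordinate each. Their integrals add up to at most $6m\sum_l4^{l-1}/M_{a,l}\le e^{-4ra}$. Since $t\mapsto t^m$ is $m$-Lipschitz on $[0,1]$,
\[
\sum_l4^{l-1}(q_{a,l}-q_0)\le H_a/6.
\]

If $W_v(x)=0$, then $q_0=0$ and $P_u(x)=1$. If $1\le W_v(x)\le r$, then $P_u(x)=0$. If $W_v(x)>r$, then $q_0>y_r\ge r/(2n)>4^{-A}$, so there is $a\in\{1,\dots,A\}$ with $\frac14<4^{A-a}q_0\le1$. For this $a$,
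\[
\prod_{i=1}^r\Big|1-\frac{q_0}{y_i}\Big|\le\frac{(2nq_0)^r}{r!}\le(e4^a)^r\le e^{3ra}.
\]
If $H_a(x)\le1$, Lemma \ref{lem:logistic} gives $|P_u(x)|\le e^{3ra}(7/8)^{32ra}\le e^{-r}$. Otherwise $|P_u(x)|\le e^{3ra}H_a(x)$. In all cases
\[
|1_{[0,u]}(x)-P_u(x)|\le\sum_{j=1}^d1_{(v_j,u_j]}(x_j)+e^{-r}+\sum_{a=1}^Ae^{3ra}H_a(x).
\]
The three terms have integrals at most $e^{-r}$, $e^{-r}$ and $\sum_ae^{-ra}\le2e^{-r}$. This proves \eqref{eq:Pu}.

\emph{Step 3: passing to few digital options.}
Consider the set of slots $\Lambda:=\{(\tau,i):1\le i\le mp_\tau\}$. A map $J\colon\Lambda\to\{1,\dots,d\}$ assigns an asset to each slot, and a family $w$ with $w_{\tau,i}\in G_\tau$ assigns a strike. Together they define a digital option
\begin{equation}\label{eq:slots}
1_{[0,s(J,w)]}(x)=\prod_{(\tau,i)\in\Lambda}1_{\{x_{J(\tau,i)}\le w_{\tau,i}\}}.
\end{equation}
Expand $P=\sum_\alpha c_\alpha\prod_\tau(1-q_\tau)^{\alpha_\tau}$. Given $J$ and $u$, put $w^\alpha_{\tau,i}:=v^\tau_{J(\tau,i)}$ if $i\le m\alpha_\tau$, and $w^\alpha_{\tau,i}:=1$ otherwise. Define
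\[
P_{u,J}:=\sum_\alpha c_\alpha1_{[0,s(J,w^\alpha)]}.
\]
Then $|P_{u,J}|\le\|P\|$. If $J$ is uniformly random, the slots are independent, and therefore $\E P_{u,J}(x)=P_u(x)$.

Both $P_{u,J}(x)$ and $P_u(x)$ depend on $(u,x)$ only through the at most $dA^2$ bits $1_{\{x_j\le v_j^\tau\}}$. Let $R:=\lceil2e^{2r}\|P\|^2(dA^2+1)\rceil$. Hoeffding's inequality and a union bound over the values of these bits yield maps $J_1,\dots,J_R$ such that
\[
\Big|\frac1R\sum_{i=1}^RP_{u,J_i}(x)-P_u(x)\Big|\le e^{-r}\qquad\text{for all }u\text{ and }x.
\]
Let $S$ consist of all points $s(J_i,w)$. It does not depend on $u$, and by \eqref{eq:norm} and \eqref{eq:bits},
\[
\log|S|\le\log R+m\sum_\tau p_\tau\log(2M_\tau)\lesssim m\sqrt{nr}\,(r+\log m).
\]
The positions in $\frac1R\sum_iP_{u,J_i}$ have absolute sum at most $\|P\|$. Together with \eqref{eq:Pu} this proves (a).

\emph{Step 4: arbitrary payoffs.}
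Let $M$ be a power of two and $w\in\{0,1/M,\dots,1\}$. The interval $(0,w]$ is a disjoint union of dyadic intervals, at most one for each of the $1+\log_2M$ lengths $1,\frac12,\dots,\frac1M$. Choose one of these lengths uniformly at random, and give independent random signs to the dyadic intervals of that length. Let $\varphi(x)$ be the sign of the interval containing $x$. Let $\gamma(w)$ be $1+\log_2M$ times the sign of the interval of that length in the decomposition of $(0,w]$, or $0$ if there is none. Then
\[
\E\,\varphi(x)\gamma(w)=1_{\{x\le w\}}\qquad\text{for }x\in(0,1].
\]

Suppose that $r\le d$ and take $m=1$. Apply this representation independently to each factor in \eqref{eq:slots}. We obtain $P_u(x)=\E\,\Phi(x)B(u)$, where the random function $\Phi$ is a product of signs and does not depend on $u$, and
\[
|B(u)|\le B_*:=\|P\|\prod_\tau(1+\log_2M_\tau)^{p_\tau}.
\]
Let $M_*:=\max_\tau M_\tau$. Only the rounded strike $v$ and the cube of side $1/M_*$ containing $x$ matter, which leaves at most $(2M_*)^{2d}$ cases. As in Step 3, there are $R\lesssim e^{2r}B_*^2\,d\log(2M_*)$ realizations whose average is uniformly within $e^{-r}$ of $P_u(x)$. The corresponding functions $\Phi$ are our payoffs. By \eqref{eq:norm} and \eqref{eq:levels}, $\log R\lesssim\sqrt{dr}\log(2r)$.

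If $r>d$, apply the same argument directly to $1_{[0,v]}(x)=\prod_j1_{\{x_j\le v_j\}}$, with $v$ and $M_0$ as above. Now $B_*=(1+\log_2M_0)^d$, so $\log R\lesssim r+d\log(2r)$.
\end{proof}

\begin{proof}[Proof of the upper estimates in Theorems \ref{thm:main} and \ref{thm:all}]
Let $r:=\lceil\log(20/\eps)\rceil$, so that $\ell\le r\le2\ell$ and $10e^{-r}\le\eps/2$. Theorem \ref{thm:hedge}(b) gives the estimate for $N^{\all}$ at once. For Theorem \ref{thm:main} put $c_2:=1/(5c_1)$.

\emph{Case 1: $k\ge c_2d$.}
Let $S=\{1/M,\dots,1\}^d$ with $M=\lceil2d/\eps\rceil$. Rounding $u$ up to $S$ increases $C(u)$ by at most $\eps/2$, so $\Gamma(S,\delta)\le\delta+\eps/2\le\eps$. Since $k^2/d\ge\max\{1,c_2^2d\}$, we have $\log|S|\lesssim k\log(k^2/(d\eps))$.

\emph{Case 2: $k<c_2d$.}
Then $\ell<c_2^2d$ and $\ell<c_2b$. Choose $m:=\max\{1,\lceil4c_1^2dr/b^2\rceil\}$. We have
\[
mr\le r+4c_1^2dr^2/b^2\le(2+16c_1^2)c_2^2d\le d,
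\]
so Theorem \ref{thm:hedge}(a) provides a set $S$. If $\delta>0$, the positions have absolute sum at most $e^{b/2}=\delta^{-1/2}$. For every $\delta$ in the present case we thus get
\[
\Gamma(S,\delta)\le10e^{-r}+\sqrt\delta\le\eps/2+\eps^2\le\eps.
\]
Finally $m\lesssim\max\{1,d\ell/b^2\}=k^2/(d\ell)$. Hence $\sqrt{dmr}\lesssim k$ and $r+\log m\lesssim\log(k^2/(d\eps))$.
\end{proof}

\section{Sharpness of the rates}\label{sec:sharp}

We now prove the lower estimates in Theorems \ref{thm:main} and \ref{thm:all}. In both proofs a signed measure with vanishing low-dimensional marginals is hidden at a random place in the cube, where a given quote is very unlikely to detect it. The signed measure is a version of the dual polynomials of \v Spalek \cite{Spalek} and Bun and Thaler \cite{BT}. For signed measures, $\|\cdot\|$ denotes the total variation norm. We begin with three auxiliary facts.

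\begin{lemma}\label{lem:complete}
For every dominated measure $\nu$ there is a measure $\varrho\ge0$ such that $\nu+\varrho$ is a copula. Consequently, a signed measure $\sigma$ with vanishing one-dimensional marginals and dominated positive part is a difference of two copulas.
\end{lemma}

\begin{proof}
The measures $\mathrm{Leb}-\nu_j$ are nonnegative and have a common mass $t$. Take $\varrho=t^{1-d}\bigotimes_j(\mathrm{Leb}-\nu_j)$ if $t>0$, and $\varrho=0$ otherwise. Since $\sigma^+$ and $\sigma^-$ have the same marginals, one measure $\varrho$ completes both.
\end{proof}

\begin{lemma}\label{lem:slabs}
For all $d\ge2$ we have $N^{\all}(d,\eps)\ge1/(2\eps)-1$.
\end{lemma}

\begin{proof}
Given $N$ payoffs, divide $[0,1]$ into $N+1$ equal intervals. Let $\varphi_i$ be $1$ on the first half of the $i$-th interval, $-1$ on its second half, and $0$ elsewhere. Some function $g(x)=\operatorname{sign}(\frac12-x_2)\sum_ia_i\varphi_i(x_1)$ with $\max_i|a_i|=1$ is orthogonal to all the payoffs. The copulas with densities $1\pm g$ give the same prices and are $1/(2N+2)$ apart.
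\end{proof}

\begin{lemma}\label{lem:dual}
Let $\kappa,D,n,r$ be positive integers with $w:=1+\kappa(D-1)^2\le n$. There is a signed measure $\Psi$ on $\{0,1\}^{nr}$ such that
\begin{enumerate}
\item[(a)] $\Psi(\{0\})=1$, $\|\Psi\|\le(1+e^{6/\kappa})^r$, and $|\Psi|(z_i=1)\le\|\Psi\|\,w/n$ for every $i$;
\item[(b)] every function of fewer than $Dr$ coordinates has $\Psi$-integral zero;
\item[(c)] if $\kappa=6$, then $\|\Psi\|\le4^r$, and $|\Psi(z_J=0)|\le e^{-Dr}$ for every set $J$ of at most $nr/(200D)$ coordinates.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app}. We treat digital options first.

\begin{proposition}\label{prop:digital}
Let $D,n,r$ be positive integers with $Dr\ge2$, $1+6(D-1)^2\le n$ and $2nr\le d$, and let $0<\lambda\le1/8$. Suppose that $\Gamma(S,\delta)<\lambda4^{-r}$. Then
\begin{equation}\label{eq:low1}
|S|\ge(8\lambda)^{-Dr}.
\end{equation}
If moreover $\delta\ge2e^{-Dr}$, then
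\begin{equation}\label{eq:low2}
|S|\ge\Big(\frac n{2000\,\lambda D^2}\Big)^{nr/(400D)}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the perturbation.}
Take $\Psi$ and $w$ from Lemma \ref{lem:dual} with $\kappa=6$, and put $\lambda':=\lambda w/n$. Then $\lambda'\le\min\{\lambda,6\lambda D^2/n\}$. Fix $nr$ disjoint pairs of coordinates. In each pair declare one coordinate \emph{active} by a fair coin. All other coordinates, paired or not, are \emph{inactive}. Choose $c_1,\dots,c_{nr}$ uniformly from $[\frac18,\frac38]$. All these choices are independent.

For $z\in\{0,1\}^{nr}$ let $\pi_z$ be the following product measure. Inactive coordinates are uniform on $(\frac12,1]$. The active coordinate of pair $i$ is uniform on $(c_i-\lambda,c_i]$ if $z_i=0$, and on $(c_i,c_i+\lambda']$ if $z_i=1$. Put
\[
\sigma:=\lambda4^{-r}\sum_z\Psi(\{z\})\,\pi_z.
\]
Its one-dimensional marginals vanish by Lemma \ref{lem:dual}(b). By parts (a) and (c), the marginal densities of $|\sigma|$ are at most $1$ on the two active intervals and at most $2\lambda$ on the inactive one. So $\sigma$ is a difference of two copulas. If $u$ has active coordinates $c_i$ and inactive coordinates $1$, then $\sigma([0,u])=\lambda4^{-r}>\Gamma(S,\delta)$. Therefore, for \emph{every} outcome of the random choices, some $s\in S$ satisfies
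\begin{equation}\label{eq:detect}
|\sigma([0,s])|>\delta.
\end{equation}
It remains to bound the probability of \eqref{eq:detect} for a fixed $s$.

\emph{Step 2: what a quote sees.}
Let $s_i^*$ be the entry of $s$ at the active coordinate of pair $i$. The probability under $\pi_z$ that this coordinate is at most $s_i^*$ has the form $\alpha_i+\beta_i1_{\{z_i=0\}}$. Here $\alpha_i,\beta_i\ge0$ and
\begin{equation}\label{eq:ab}
\alpha_i+\beta_i\le e^{-(c_i-s_i^*)^+/\lambda},\qquad
\beta_i=0\ \text{ unless }\ s_i^*-\lambda'<c_i<s_i^*+\lambda.
\end{equation}
Let $\chi\in[0,1]$ be the probability under $\pi_z$ that all inactive coordinates are below their strikes. Expanding the product gives
\begin{equation}\label{eq:expand}
\sigma([0,s])=\lambda4^{-r}\sum_J\omega_J\,\Psi(z_J=0),\qquad
\omega_J:=\chi\prod_{i\in J}\beta_i\prod_{i\notin J}\alpha_i\ge0,
\end{equation}
and $\sum_J\omega_J\le\prod_i(\alpha_i+\beta_i)\le1$.

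For $y>0$ and an integer $j\ge1$, let $\mathcal E(j,y)$ be the event that $\chi>0$ and that $s_i^*-\lambda'<c_i<s_i^*+y$ for at least $j$ pairs $i$. We claim that
\begin{equation}\label{eq:event}
\mathbb P(\mathcal E(j,y))\le\big(4(\lambda'+y)\big)^j.
\end{equation}
Indeed, let $h$ be the number of pairs in which $s$ has an entry at most $\frac12$. Since $\chi>0$ forces all such entries to be active, $\mathbb P(\chi>0)\le2^{-h}$. Only these $h$ pairs can satisfy $s_i^*<c_i+\lambda'$. Given the coins, each of them meets the condition independently, with probability at most $4(\lambda'+y)$. As $\binom hj\le2^h$, the claim follows.

\emph{Step 3: conclusion.}
If \eqref{eq:detect} holds, then by \eqref{eq:expand} and Lemma \ref{lem:dual}(b) there is a set $J$ with $|J|\ge Dr$ and $\omega_J>0$. By \eqref{eq:ab} the event $\mathcal E(Dr,\lambda)$ occurs. Its probability is at most $(8\lambda)^{Dr}$, and a union bound over $S$ proves \eqref{eq:low1}.

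Now let $\delta\ge2e^{-Dr}$ and $t:=nr/(200D)$. By \eqref{eq:expand} and Lemma \ref{lem:dual}(c),
\[
|\sigma([0,s])|\le e^{-Dr}+\sum_{|J|>t}\omega_J.
\]
Hence \eqref{eq:detect} implies $\sum_{|J|>t}\omega_J>e^{-Dr}$. This has two consequences. First, $\chi>0$ and more than $t$ pairs have $c_i>s_i^*-\lambda'$. Second, \eqref{eq:ab} gives $\sum_i(c_i-s_i^*)^+<\lambda Dr$, so fewer than $t/2$ pairs have $c_i\ge s_i^*+y$, where $y:=2\lambda Dr/t=400\lambda D^2/n$. Thus $\mathcal E(\lfloor t/2\rfloor+1,y)$ occurs. Let $p:=2000\lambda D^2/n\ge4(\lambda'+y)$. If $p\le1$, this event has probability at most $p^{t/2}$, which proves \eqref{eq:low2}. If $p>1$, then \eqref{eq:low2} holds because $S$ is not empty.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{thm:main}]
For $d\le3$ use Lemma \ref{lem:slabs}. For $d\ge4$ let $\Gamma(S,\delta)\le\eps$ and put
\[
\lambda:=\sqrt\eps,\qquad r:=\min\{\lfloor\ell/3\rfloor,\lfloor d/2\rfloor\}\ge2,\qquad n:=\lfloor d/(2r)\rfloor.
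\]
Then $\lambda4^{-r}>\eps$, $r\asymp\min\{\ell,d\}$ and $nr\ge d/4$.

\emph{Case 1: $\ell\ge d$ or $b\ge\sqrt{d\ell}/100$.}
Here $k\lesssim k_0$ and $k^2/d\lesssim\ell$, so it suffices to show $\log|S|\gtrsim k_0\ell$. The largest $D$ with $1+6(D-1)^2\le n$ satisfies $D\ge\sqrt{n/7}$. Hence $Dr\gtrsim\sqrt{dr}\gtrsim k_0$, and \eqref{eq:low1} gives the claim.

\emph{Case 2: $\ell<d$ and $b<\sqrt{d\ell}/100$.}
Here $k=d\ell/b$, because $b>\ell$, and $\ell/6\le r\le\ell/3$. Let $D:=\lceil(b+1)/r\rceil\le24b/\ell$. Then $\delta\ge2e^{-Dr}$ and
\[
\frac{D^2}n\le\frac{768\,b^2}{d\ell}=\frac{768\,d\ell}{k^2}\le\frac16,\qquad\frac{nr}D\gtrsim k.
\]
So \eqref{eq:low2} applies. With $c=2000\cdot768$ it gives
\[
\log|S|\gtrsim k\Big(\log\frac{k^2}d+\frac\ell2-\log(c\,\ell)\Big)\gtrsim k\log\frac{k^2}{d\eps},
\]
since $\eps_0$ is small and $k^2\ge d$.
\end{proof}

Arbitrary payoffs cannot be avoided exactly by a random choice. Instead we make the perturbation almost orthogonal to every bounded function, and then correct it. The orthogonality argument is that of Sherstov's pattern matrix method \cite{SherstovPM}. We combine it with the kernel $1/t$, which is responsible for the logarithmic norm of triangular truncation \cite{KP}.

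\begin{proposition}\label{prop:all}
Let $\kappa,D,n,r,G,T$ be positive integers with $Dr\ge2$, $1+\kappa(D-1)^2\le n$ and $4nrG\le d$. Put $H:=\sum_{t=1}^T1/t$ and $K:=(1+e^{6/\kappa})^r$, and assume that $\vartheta:=H/80\ge1$. Let $0<\eta<1$ and $N\le\eta\,\vartheta^{Dr/2}/K$. Then for any $N$ bounded measurable payoffs there are two copulas which give them the same prices and satisfy
\[
\|C-C'\|_\infty\ge\frac G{G+4T}\cdot\frac{2(1-\eta)}{K+\eta}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a trigonometric inequality.}
Put $\alpha(\xi):=H^{-1}\sum_{t\le T}\cos(t\xi)/t$ and $\beta(\xi):=H^{-1}\sum_{t\le T}\sin(t\xi)/t$. We claim that
\begin{equation}\label{eq:trig}
\alpha(\xi)^2+\vartheta\beta(\xi)^2\le1.
\end{equation}
Let $\xi'$ be the distance from $\xi$ to $\pi\Z$. We may assume that $\xi'>0$. The partial sums of $\sum_t\sin(t\xi)/t$ are bounded by $\pi$, so $H|\beta(\xi)|\le g:=\min\{T\xi',\pi\}$. For $t_0:=\min\{T,\lfloor\pi/(2\xi')\rfloor\}$ we have $t_0\xi'\ge g/4$, and hence
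\[
\sum_{t\le T}\frac{\sin^2(t\xi)}t\ge\sum_{t\le t_0}\frac{(2t\xi'/\pi)^2}t\ge\frac{2(t_0\xi')^2}{\pi^2}\ge\frac{g^2}{80}.
\]
Jensen's inequality now gives $\alpha(\xi)^2\le1-g^2/(80H)\le1-\vartheta\beta(\xi)^2$.

\emph{Step 2: almost orthogonal perturbations.}
Let $M:=4T$ and $X:=(\Z/M\Z)^{nr}$, and take $\Psi$ from Lemma \ref{lem:dual}. For $c\in X$ and $\zeta\in\{\pm1\}^{nr}$ put $\sigma_{c,\zeta}:=\sum_z\Psi(\{z\})\pi_z$. Here $\pi_z$ is the law of the vector with entries $c_i-(-1)^{z_i}\zeta_it_i$, where the $t_i$ are independent and $\mathbb P(t_i=t)=1/(Ht)$ for $1\le t\le T$. By Lemma \ref{lem:dual}(b), $\sigma_{c,\zeta}$ belongs to the space $\mathcal X$ of signed measures on $X$ with vanishing one-dimensional marginals.

Expand a function on $X$ as $f(y)=\sum_\xi\hat f(\xi)e^{\mathrm i\xi\cdot y}$, and put $\hat\Psi(J):=\int(-1)^{\sum_{i\in J}z_i}\,\ud\Psi$. Then
\[
\int f\,\ud\sigma_{c,\zeta}=\sum_\xi\sum_J\hat f(\xi)\hat\Psi(J)\,e^{\mathrm i\xi\cdot c}\prod_{i\in J}\big(-\mathrm i\,\zeta_i\beta(\xi_i)\big)\prod_{i\notin J}\alpha(\xi_i).
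\]
For uniformly random $(c,\zeta)$ the summands are orthogonal. Moreover $|\hat\Psi(J)|\le K$, and $\hat\Psi(J)=0$ if $|J|<Dr$. Thus $|\hat\Psi(J)|^2\le K^2\vartheta^{|J|-Dr}$, and \eqref{eq:trig} yields
\begin{equation}\label{eq:orth}
\E\Big|\int f\,\ud\sigma_{c,\zeta}\Big|^2\le K^2\vartheta^{-Dr}\sum_\xi|\hat f(\xi)|^2\prod_i\big(\alpha(\xi_i)^2+\vartheta\beta(\xi_i)^2\big)\le K^2\vartheta^{-Dr}\|f\|_\infty^2.
\end{equation}

\emph{Step 3: the correction.}
Let $F$ be a space of linear functionals on $\mathcal X$ with $\dim F\le N$. By Auerbach's lemma and the Hahn--Banach theorem, $F$ has a basis $(\phi_i)$ of norm-one functionals for which there are $\tau_i\in\mathcal X$ with $\|\tau_i\|=1$ and $\phi_i(\tau_j)=1_{\{i=j\}}$. Each $\phi_i$ is integration against a function bounded by $1$. Put $\tau:=\sum_i\phi_i(\sigma_{c,\zeta})\tau_i$. By \eqref{eq:orth}, $\E\|\tau\|\le NK\vartheta^{-Dr/2}\le\eta$. Hence there are $(c,\zeta)$ and $\tau\in\mathcal X$ such that
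\begin{equation}\label{eq:corr}
\|\tau\|\le\eta\qquad\text{and}\qquad\phi(\sigma_{c,\zeta}-\tau)=0\ \text{ for all }\phi\in F.
\end{equation}

\emph{Step 4: embedding into the cube.}
Consider the four bijections from $\Z/M\Z$ to $\{0,\dots,M-1\}$ given by $y\bmod M$, by $(y+2T)\bmod M$, and by the reversals of these two. An arc of $2T+1$ points cannot cross both cuts. So for every $(c_i,\zeta_i)$ one of the four bijections, call it $\varphi_i$, satisfies $\varphi_i(c_i+\zeta_it)=\varphi_i(c_i)+t$ for $|t|\le T$. The set $B:=\{y:\varphi_i(y_i)\le\varphi_i(c_i)\text{ for all }i\}$ then has $\pi_z(B)=1_{\{z=0\}}$, and so $\sigma_{c,\zeta}(B)=1$.

Let $\lambda:=1/(G+M)$, and divide $(G\lambda,1]$ into $M$ cells of length $\lambda$, numbered from left to right by $0,\dots,M-1$. Fix $G$ disjoint blocks of $4nr$ coordinates. For a block $g$, associate a box with every $y\in X$. Its sides in the block are the cells numbered by the four images of each $y_i$, and all its other sides are $[0,G\lambda]$. Replacing the point mass at $y$ by the uniform distribution on this box defines a linear map $L_g$ from $\mathcal X$ to the signed measures on $[0,1]^d$ with vanishing one-dimensional marginals.

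For each $g$, apply Step 3 to the functionals $\rho\mapsto\int f\,\ud(L_g\rho)$, where $f$ runs through the payoffs. Let $\rho_g=\sigma_{c,\zeta}-\tau$ be the measure in \eqref{eq:corr} and $B_g$ the corresponding set $B$. Then $\rho_g(B_g)\ge1-\eta$. Since $\rho_g$ has total mass zero, $\rho_g^+$ has mass at most $(K+\eta)/2$. Put
\[
\sigma:=\frac{2\lambda}{K+\eta}\sum_{g=1}^GL_g\rho_g.
\]
Each marginal of $\sigma^+$ has density at most $1$, because a cell receives mass from one block only and $[0,G\lambda]$ from at most $G$ blocks. By Lemma \ref{lem:complete}, $\sigma$ is a difference of two copulas, and these give the same prices.

Finally, in each block and for each $i$, let the entry of $u$ at the coordinate belonging to $\varphi_i$ be the right endpoint of the cell numbered $\varphi_i(c_i)$. Let all other entries be $1$. Then $L_g\rho_g([0,u])=\rho_g(B_g)$, so $\sigma([0,u])\ge2G\lambda(1-\eta)/(K+\eta)$.
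\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{thm:all}]
Lemma \ref{lem:slabs} gives $\log N^{\all}\gtrsim\ell$, which suffices for $d<8$. For $d\ge8$ apply Proposition \ref{prop:all} with
\[
\kappa=6,\quad G=1,\quad\eta=\tfrac12,\quad T=\lfloor\eps^{-1/3}\rfloor,\quad r=\min\{\lfloor\ell/3\rfloor,\lfloor d/4\rfloor\},\quad n=\lfloor d/(4r)\rfloor,
\]
and with the largest admissible $D$. Then $Dr\gtrsim k_0$, $\vartheta\ge\ell/240$ and $K\le4^r\le\eps^{-1/2}$. The distance in the proposition is at least $\eps^{5/6}/10>\eps$. Consequently
\[
\log N^{\all}(d,\eps)\ge\frac{Dr}2\log\frac\ell{240}-(r+1)\log4\gtrsim k_0\log\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}(i) and (ii)]
In (i), Theorem \ref{thm:main} shows for each fixed $\eps\le\eps_0$ that $N(d,\eps,0)\le N_d$ for all large $d$.

For (ii), take $r=1$ in Proposition \ref{prop:all} and fix $T$ with $\vartheta\ge4$. Fix $\kappa$ and $G$ large and $\eta$ small, so that the distance in the proposition is as close to $1$ as we wish. With $n=\lfloor d/(4G)\rfloor$, the largest admissible $D$ is at least a fixed multiple of $\sqrt d$. Hence $N_d\le\eta2^D/K$ for all large $d$.
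\end{proof}

\section{The improved \FH{} bounds and short-selling constraints}\label{sec:FH}

The hedge of Section \ref{sec:hedge} takes large positions of both signs. We show here that without short positions there is no essential saving over the full grid.

\begin{proposition}\label{prop:long}
Let $\eta,\rho\in(0,1)$ satisfy $(1+\eta)\rho\le1-\eta$, and let $K:=\lfloor\eta d/(2\rho)\rfloor\ge1$. If $|S|<2^{-d}K^{\eta d}$, then
\[
\Gamma^+(S)\ge\rho\,(1-\eta-1/d).
\]
\end{proposition}

\begin{proof}
Fix $K$ disjoint half-open intervals of length $2\rho/d$ in $(1-\eta,1]$, and choose $I_1,\dots,I_d$ among them independently and uniformly. For a given $s$, the probability that $s_j\in I_j$ for at least $\eta d$ indices is at most $2^dK^{-\eta d}$. So we can fix the intervals in such a way that this happens for no $s\in S$.

Let $L_j$ and $U_j$ be the uniform distributions on the lower and the upper half of $I_j$, and let $V$ be uniform on $[0,1-\eta]$. Put
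\[
\nu_L:=\frac\rho d\sum_{j=1}^dV^{\otimes(j-1)}\otimes L_j\otimes V^{\otimes(d-j)},
\]
and define $\nu_U$ in the same way with $U_j$. The $j$-th marginal of
\[
\mu_0:=\nu_U+\eta\rho\,V^{\otimes d}+\frac\rho d\,L_1\otimes\dots\otimes L_d
\]
has density $1$ on $I_j$, density at most $(1+\eta)\rho/(1-\eta)\le1$ on $[0,1-\eta]$, and density $0$ elsewhere. Complete $\mu_0$ to a copula $\mu=\mu_0+\varrho$ by Lemma \ref{lem:complete}. The marginals of $\nu_L$ are at most those of $\mu_0$, so $\nu:=\nu_L+\varrho$ is dominated.

The $j$-th summands of $\nu_L$ and $\nu_U$ give different mass to $[0,s]$ only if $s_j\in I_j$, and then $V([0,s_j])=1$. Hence $(\nu_L-\nu_U)([0,s])\le\eta\rho\,V^{\otimes d}([0,s])$ for $s\in S$, and so $\nu([0,s])\le\mu([0,s])$. If $u_j$ is the midpoint of $I_j$ for every $j$, then $(\nu-\mu)([0,u])=\rho-\eta\rho-\rho/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FH} and of Corollary \ref{cor:threshold}(iii)]
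By \eqref{eq:iFH}, $\overline C^S(u)-\underline C^S(u)\le\sum_j|u_j-s_j|$ for every $s\in S$. A grid therefore gives $N^{\fh}(d,\eps)\le\lceil d/\eps\rceil^d$. In the other direction, use \eqref{eq:plusFH} and Proposition \ref{prop:long} with $\eta=\frac14$ and $\rho=5\eps$. Since $\rho(1-\eta-1/d)>\eps$, we get
\[
N^{\fh}(d,\eps)\ge N^+(d,\eps)\ge2^{-d}\Big\lfloor\frac d{40\eps}\Big\rfloor^{d/4}.
\]
This proves the theorem. For the corollary, fix a small $\eta$ and take $\rho=1-2\eta$. Then $\log(2^{-d}K^{\eta d})\sim\eta d\log d$, so $\liminf_d\Gamma^+(S_d)\ge(1-2\eta)(1-\eta)$. Let $\eta\to0$ and use $\Gamma^+\le\Gamma^{\fh}\le1$.
\end{proof}

\appendix
\section{Signed measures with vanishing low-dimensional marginals}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Consider the nodes $w_i:=1+\kappa i^2$ for $0\le i\le D'$, where $D':=D-1$. By Lagrange's formula, every polynomial $p$ of degree less than $D$ satisfies
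\[
p(0)=\sum_{i=0}^{D'}\gamma_i\,p(w_i),\qquad\gamma_i:=\prod_{j\ne i}\frac{w_j}{w_j-w_i}.
\]
We have $|\gamma_0|=\prod_{j=1}^{D'}(1+1/(\kappa j^2))\le e^{2/\kappa}$. For $i\ge1$,
\[
|\gamma_i|\le\frac{e^{2/\kappa}}{\kappa i^2}\prod_{\substack{1\le j\le D'\\ j\ne i}}\frac{j^2}{|j^2-i^2|}
=\frac{e^{2/\kappa}}{\kappa i^2}\cdot\frac{2\,(D'!)^2}{(D'-i)!\,(D'+i)!}\le\frac{2e^{2/\kappa}}{\kappa i^2}.
\]
Hence $\sum_i|\gamma_i|\le e^{2/\kappa}(1+4/\kappa)\le e^{6/\kappa}$.

Let $U_i$ be the uniform distribution on the points of $\{0,1\}^n$ with exactly $w_i$ ones. Let $\psi$ be the point mass at $0$ minus $\sum_i\gamma_iU_i$, and put $\Psi:=\psi^{\otimes r}$. Property (a) is immediate.

The average of a function of fewer than $D$ coordinates over the points with $y$ ones is a polynomial in $y$ of degree less than $D$. So $\psi$ annihilates all such functions. A set of fewer than $Dr$ coordinates meets one of the $r$ blocks in fewer than $D$ coordinates, which proves (b).

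For (c), note that $1+e<4$ and $w\le6D^2$. Let $J\subset\{1,\dots,n\}$ and $Y:=\sum_{j\in J}z_j$. The Bonferroni inequalities give
\[
\Big|1_{\{Y=0\}}-\sum_{i<D}(-1)^i\binom Yi\Big|\le\binom YD,
\]
and $\psi$ annihilates the sum on the left. Therefore
\[
|\psi(z_J=0)|\le4\binom{|J|}D\Big(\frac wn\Big)^D\le4\Big(\frac{17D|J|}n\Big)^D.
\]
For $J\subset\{1,\dots,nr\}$, multiply these bounds over the $r$ blocks and apply the inequality of arithmetic and geometric means. If $|J|\le nr/(200D)$, we obtain
\[
|\Psi(z_J=0)|\le4^r\Big(\frac{17D|J|}{nr}\Big)^{Dr}\le(0.34)^{Dr}\le e^{-Dr}.\qedhere
\]
\end{proof}

\end{document}
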